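\documentclass{siamart190516}
\usepackage{amsfonts,amsmath,mathrsfs,stmaryrd}
\newsiamremark{remark}{Remark}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\enorm}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title{Guaranteed Bounds and Optimal Convergence Rates for the Travel Time Functional in Porous Media Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\headers{Guaranteed bounds for the travel time functional}{}

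\begin{document}
\maketitle

\begin{abstract}
The time that groundwater needs to carry a particle out of a porous medium is a central quantity in the safety assessment of radioactive waste repositories. Houston, Rourke and van der Zee linearised this functional, and left open the well-posedness of the resulting adjoint problem, the existence of a guaranteed error bound, and the attainable rate of convergence. We answer these questions for Darcy flow in two and three dimensions with discontinuous, anisotropic, piecewise polynomial coefficients. The adjoint problem has no solution in the energy space, but it is well posed by transposition, and we identify its singular part. Removing that part leads to an interval which is guaranteed to contain the exact travel time, without a saturation assumption or any prior knowledge of the exact trajectory. All ingredients are explicit when the conductivity is piecewise constant. For almost every release point with finite travel time, an adaptive algorithm shrinks the interval at the optimal goal-oriented rate. In the plane its length is $O(N^{-m})$ for $N$ elements of degree $m$, twice the best rate for the energy error, whatever the corner and interface singularities.
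\end{abstract}

\section{Introduction}
A simulation that supports a safety case needs a reliable statement of its own error. For a deep geological repository of radioactive waste, one of the quantities on which the case rests is the travel time of a leaked, non-sorbing particle from the repository to the surface. It is computed by approximating Darcy's equations with a mixed finite element method and following the discrete velocity to the boundary.

Cliffe, Collis and Houston \cite{CCH} estimated the error of this computation by the dual-weighted-residual (DWR) method \cite{BR}, using a finite difference linearisation. Houston, Rourke and van der Zee \cite{HRZ} then found the exact G\^ateaux derivative, an integral along the trajectory. The resulting estimator performs very well in experiments, but it neglects both the linearisation error and the error in the adjoint solution. The conclusions of \cite{HRZ} ask whether the adjoint problem is well posed and how regular its solution is, whether a guaranteed bound can be obtained, and what rate of convergence should be expected.

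The difficulty is that the travel time depends on the velocity along a curve, which the energy norm does not control. A small energy error does not even imply that the exact particle crosses the same strata as the computed one. Our starting point is that the travel time is only needed \emph{on solutions of Darcy's equations}. We construct a second functional which takes the same value on the exact solution and is a smooth function of the pressure in $L^2(\Omega)$. This leads to the following results.
\begin{itemize}
\item A computable test proves that the exact particle leaves the domain, and then yields a guaranteed enclosure of its travel time (Theorem \ref{thm:bound}).
\item The adjoint problem of \cite{HRZ} is never solvable in the energy space. It has a unique solution by transposition, whose pressure is the sum of a line potential and the adjoint pressure of the new functional (Theorem \ref{thm:adjoint}).
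\item An adaptive algorithm passes the test exactly for the release points whose trajectory is regular in the sense of Section \ref{sec:TT}. It then reduces the enclosure at the optimal goal-oriented rate (Theorem \ref{thm:rate}). Almost every release point with finite travel time is regular (Proposition \ref{prop:ae}).
\end{itemize}

As usual for guaranteed bounds, linear systems, integrals, maxima of known functions and ordinary differential equations are assumed to be handled exactly. The construction uses one integral kernel, which depends only on the medium. For piecewise constant conductivity tensors we give this kernel explicitly. For variable conductivities all the theorems hold, but the kernel involves Green's functions of local problems for which we have no closed form.

\subsection{The Travel Time Functional}\label{sec:TT}
Let $\Omega\subset\mathbb{R}^d$, $d=2,3$, be a bounded, connected Lipschitz polytope, and let $\mathscr{T}_0$ be a conforming simplicial mesh which resolves the geology. We call its open simplices \emph{cells} and their $(d-1)$-dimensional facets \emph{faces}. The \emph{skeleton} $\Sigma$ is the union of its vertices if $d=2$, and of its closed edges if $d=3$. A function is \emph{cellwise smooth} if it is $C^\infty$ on $\overline P\setminus\Sigma$ for each cell $P$; it may jump across faces.

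For a cellwise smooth field $\bv$ and a release point $\bx_0$, the trajectory and the travel time are defined by
\[
\dot\bX=\bv(\bX),\qquad \bX(0)=\bx_0,\qquad T(\bv)=\inf\{t\ge0:\bX(t)\notin\Omega\}.
\]
We call the trajectory \emph{regular} if there are times $0=t_0<\dots<t_J=T(\bv)<\infty$, cells $P_1,\dots,P_J$ and faces $F_1,\dots,F_J$ with the following properties.
\begin{itemize}
\item We have $\bx_0\in P_1$, and $\bX(t)\in P_j$ for $t_{j-1}<t<t_j$.
\item The point $\bX(t_j)$ lies in $F_j\setminus\Sigma$. The face $F_j$ separates $P_j$ from $P_{j+1}$ if $j<J$, and $F_J\subset\partial\Omega$.
\item At $\bX(t_j)$ the one-sided values of $\bv\cdot\bn_j$ are positive, where $\bn_j$ is the unit normal of $F_j$ pointing out of $P_j$.
\end{itemize}
A regular trajectory is the only trajectory from $\bx_0$. These conditions concern the fixed mesh $\mathscr{T}_0$ only, and nothing will be required of the way a trajectory meets a computational mesh.

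Particles move with the velocity $\bu/\phi$, where $\bu$ is the Darcy velocity and $\phi$ is the porosity. The quantity of interest is $\mathfrak{T}=T(\bu/\phi)$. We call $\bx_0$ \emph{regular} if its trajectory under $\bu/\phi$ is regular.

\subsection{The Main Result in the Plane}
In the setting of the layered test cases of \cite{HRZ}, our results take the following form.

\begin{theorem}\label{thm:plane}
Let $d=2$, let the conductivity tensor and the porosity be constant on each cell, and let there be no sources. Suppose that the prescribed boundary pressure is not constant and is the trace of a continuous piecewise polynomial of degree at most $m$. Then, for almost every $\bx_0\in\Omega$, the travel time is finite, and the adaptive algorithm of Section \ref{sec:alg}, with a sufficiently small marking parameter, computes intervals $I_\ell$ from meshes with $N_\ell$ elements such that
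\[
\mathfrak{T}\in I_\ell\quad\text{for every }\ell,\qquad
|I_\ell|\le C N_\ell^{-m}\quad\text{for all large }\ell .
\]
\end{theorem}

The constant $C$ describes only the speed of convergence; the intervals contain no unknown constant. The $BDM_1$ velocity used in \cite{HRZ} corresponds to $m=2$. Theorem \ref{thm:plane} is a special case of Proposition \ref{prop:ae} and Theorem \ref{thm:rate}.

\subsection{Related Literature}
The terms neglected by a DWR estimator can dominate the error on a given mesh \cite{NVV}. For linear functionals which are bounded in the energy norm, guaranteed bounds follow from the hypercircle method of Prager and Synge \cite{PS}; see \cite{SBHP,MVY}. Proposition \ref{prop:linear} below is a bound of this known type.

The use of a Green's formula to turn a point value into a bounded functional is classical. It underlies the pointwise bounds of Fujita \cite{Fujita} and the extraction method of Babu\v{s}ka and Miller \cite{BM}, and it is related to the averaging of Bramble and Schatz \cite{BS}. Recent guaranteed local and pointwise bounds for Poisson's equation are given in \cite{NL,TIMO}. We use extraction to reconstruct a whole velocity field, up to and across material interfaces. We combine it with an argument of Newton--Kantorovich type, as in validated numerics \cite{NPW}, for a trajectory with unknown crossing times.

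Optimal rates for goal-oriented adaptivity were proved for bounded linear functionals by Mommer and Stevenson \cite{MS} and by Feischl, Praetorius and van der Zee \cite{FPZ}; see \cite{BBHIP} for several goals. Becker, Innerberger and Praetorius \cite{BIP} treated compact quadratic functionals. Our marking strategy and the plan of the proof of Theorem \ref{thm:rate} come from these works. They do not apply to the travel time itself, which is not even continuous on the energy space. We know of no earlier guaranteed bound or adaptive convergence theorem for it.

\subsection{Outline of the Paper}
Section \ref{sec:darcy} introduces the model, its discretisation, and the bound for linear functionals. Section \ref{sec:enclose} proves the guaranteed enclosure, shows that almost every release point is covered, and gives the explicit kernel. Section \ref{sec:adjoint} treats the adjoint problem. Section \ref{sec:rates} establishes the convergence rates, and Section \ref{sec:conc} contains concluding remarks.

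\section{Darcy Flow, FE Approximation, and \textit{A Posteriori} Error Estimation}\label{sec:darcy}

\subsection{The Model for Groundwater Flow}
The Darcy velocity $\bu$ and the pressure $p$ satisfy
\begin{equation}\label{eq:darcy}
\bK^{-1}\bu+\nabla p=\mathbf{0},\quad \nabla\cdot\bu=f\ \text{ in }\Omega,\qquad
p=p_D\ \text{ on }\partial\Omega_D,\quad \bu\cdot\bn=0\ \text{ on }\partial\Omega_N .
\end{equation}
Both parts of the boundary are unions of faces, and $\partial\Omega_D\neq\emptyset$. Throughout, $\bK$, $\phi$ and $f$ are polynomials on each cell, $\bK$ is symmetric and uniformly positive definite, and $\phi$ is bounded below by a positive constant. We fix a degree $m\ge1$ and assume that $p_D$ is continuous on $\overline\Omega$ and a polynomial of degree at most $m$ on each cell.

\subsubsection{Weak Formulation and Regularity}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and set
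\[
\|\bv\|_*=\|\bK^{-1/2}\bv\|,\qquad \enorm{q}=\|\bK^{1/2}\nabla q\|.
\]
A subscript restricts a norm to an element. Let $H^1_{0,D}$ consist of the $H^1$ functions vanishing on $\partial\Omega_D$, and $H_{0,N}(\mathrm{div})$ of the $H(\mathrm{div})$ fields with zero normal trace on $\partial\Omega_N$. As in \cite{HRZ}, the mixed formulation uses $\mathbf{H}=H_{0,N}(\mathrm{div})\times L^2(\Omega)$ and
\[
\mathscr{A}((\bv,q),(\bz,r))=(\bK^{-1}\bv,\bz)-(\nabla\cdot\bv,r)-(q,\nabla\cdot\bz).
\]
For $g\in L^2(\Omega)$, the adjoint problem
\begin{equation}\label{eq:adjg}
\mathscr{A}((\bv,q),(\bz,r))=(g,q)\qquad\forall(\bv,q)\in\mathbf{H}
\end{equation}
is Darcy's problem with source $-g$ and homogeneous boundary conditions. It has a unique solution, with $r\in H^1_{0,D}$ and $\bz=-\bK\nabla r$.

We use two standard facts about weak solutions of $\nabla\cdot\bK(\bF-\nabla q)=b$ with boundary conditions of the type in \eqref{eq:darcy}.
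\begin{itemize}
\item[(R1)] Let $j\ge0$. If $b\in H^j$ and $\bF\in H^{j+1}$ cellwise near a point of $\overline\Omega\setminus\Sigma$, then $q\in H^{j+2}$ cellwise near that point. Its norm is bounded by those of the data and the $L^2$ norm of $q$ on a larger neighbourhood \cite[Theorems 4.18 and 4.20]{McLean}.
\item[(R2)] If $b$ and $\bF$ are bounded, a solution in $\Omega$ belongs to $C^{0,\lambda}(\overline\Omega)$, for some $\lambda\in(0,1]$ independent of the data \cite{ER}.
\end{itemize}

\subsection{Finite Element Approximation}\label{sec:fem}
Computational meshes $\mathscr{T}_h$ are obtained from $\mathscr{T}_0$ by newest vertex bisection, with an initial labelling as in \cite{Stevenson}. Let $S_h\subset H^1_{0,D}$ be the space of continuous piecewise polynomials of degree $m$. We use two standard approximations of \eqref{eq:darcy}:
\begin{itemize}
\item the conforming Galerkin pressure $s_h\in p_D+S_h$;
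\item the velocity $\bu_h$ of the Raviart--Thomas mixed method of index $k$, where $k\ge m-1+\deg\bK$ and $k\ge\deg f$.
\end{itemize}
The same two methods applied to \eqref{eq:adjg} give $r_h\in S_h$ and $\bz_h$. If $\bK$ is cellwise constant, $f=0$ and $k=m-1\ge1$, then $\bu_h$ is also the $BDM_k$ velocity, since the two spaces have the same divergence-free subspace.

With $h_\kappa=|\kappa|^{1/d}$, the primal residual indicators are
\[
\mu_h(\kappa)^2=h_\kappa^2\|f+\nabla\cdot\bK\nabla s_h\|_\kappa^2
+h_\kappa\|\llbracket\bK\nabla s_h\cdot\bn\rrbracket\|^2_{\partial\kappa\setminus\partial\Omega_D},
\]
where on $\partial\Omega_N$ the jump means the trace. The adjoint indicators $\nu_h[g](\kappa)$ are obtained by replacing $(f,s_h)$ with $(-g,r_h)$. For a set $\mathscr{M}$ of elements, $\mu_h(\mathscr{M})^2$ is the sum of the squared indicators over $\mathscr{M}$, and $\mu_h=\mu_h(\mathscr{T}_h)$; likewise for $\nu_h$. Let $\Pi_k$ be the $L^2$ projection onto piecewise polynomials of degree $k$. The usual reliability and efficiency estimates \cite{CKNS,CFPP} give
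\begin{equation}\label{eq:releff}
c\,\enorm{p-s_h}\le\mu_h\le C\big(\enorm{p-s_h}+\|h(f-\Pi_kf)\|\big),
\end{equation}
and the same for the adjoint problem.

\subsection{Goal-Oriented Error Estimation for Linear Functionals}
The guaranteed bounds do not require Galerkin solutions. We call $(\bu_h,s_h)$ \emph{admissible} if $s_h\in p_D+H^1_{0,D}$, $\bu_h\in H_{0,N}(\mathrm{div})$ and $\nabla\cdot\bu_h=f$. We call $(\bz_h,r_h)$ \emph{admissible for $g$} if $r_h\in H^1_{0,D}$, $\bz_h\in H_{0,N}(\mathrm{div})$, and $g+\nabla\cdot\bz_h$ has zero mean on each element. Let $K_\kappa$ be a positive lower bound for the eigenvalues of $\bK$ on $\kappa$, and put $c_\kappa=\diam\kappa/(\pi K_\kappa^{1/2})$. Define
\begin{gather*}
\eta=\|\bu_h+\bK\nabla s_h\|_*,\qquad \mathcal{E}=(\bu_h+\bK\nabla s_h,\nabla r_h),\\
\zeta^2=\sum_{\kappa\in\mathscr{T}_h}\big(\|\bz_h+\bK\nabla r_h\|_{*,\kappa}+c_\kappa\|g+\nabla\cdot\bz_h\|_\kappa\big)^2 .
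\end{gather*}
The term $\mathcal{E}$ is the dual-weighted residual. It vanishes if $s_h$ is the Galerkin solution and $r_h\in S_h$.

\begin{proposition}\label{prop:linear}
Admissible pairs satisfy
\[
\enorm{p-s_h}\le\eta,\qquad |(g,p-s_h)-\mathcal{E}|\le\eta\zeta .
\]
The approximations of Section \ref{sec:fem} are admissible, and for them $\eta\le C\mu_h$ and $\zeta\le C\nu_h[g]$, with $C$ independent of the mesh and of $g$.
\end{proposition}

\begin{proof}
Put $e=p-s_h$. For $q\in H^1_{0,D}$ we have $(\bK\nabla e,\nabla q)=-(\bu_h+\bK\nabla s_h,\nabla q)$. The choice $q=e$ gives the first bound. The choice $q=r_h$ gives
\[
(g,e)=(g+\nabla\cdot\bz_h,e)+(\bz_h+\bK\nabla r_h,\nabla e)+\mathcal{E}.
\]
The second bound follows from the Poincar\'e inequality on convex sets \cite{Bebendorf}, whose constant is $\diam\kappa/\pi$.

The mixed solution $\bz_h$ minimises $\|\bv_h+\bK\nabla r_h\|_*$ among the Raviart--Thomas fields in $H_{0,N}(\mathrm{div})$ with divergence $-\Pi_kg$. By \cite[Theorem 3.3]{EGSV}, one such field approximates $\bz$ in $L^2$, up to a constant, as well as the best discontinuous Raviart--Thomas field does, apart from the term $\|h(g-\Pi_kg)\|$. Since $\bK\nabla r_h$ is piecewise of degree at most $k$, we obtain
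\[
\zeta\le C\big(\enorm{r-r_h}+\|h(g-\Pi_kg)\|\big)\le C\nu_h[g].
\]
The bound for $\eta$ is proved in the same way.
\end{proof}

We also need a constant $C_F$ with $\|q\|\le C_F\enorm{q}$ on $H^1_{0,D}$. One choice is $c_0+\max_{P}c_P$, with the maximum taken over the cells. Here $c_0$ is the norm, from $\|\cdot\|$ to $\|\cdot\|_*$, of a linear map sending each cellwise constant function to a lowest-order Raviart--Thomas field in $H_{0,N}(\mathrm{div})$ with that divergence. Indeed, integration by parts bounds the cell means of $q$ by $c_0\enorm{q}$, and the Poincar\'e inequality bounds the rest.

\section{Enclosing the Travel Time}\label{sec:enclose}

\subsection{Reconstruction of the Velocity}\label{sec:recon}
We cover $\overline\Omega\setminus\Sigma$ by \emph{patches} of two kinds. An interior patch is a cube whose closure lies in a cell. A face patch is centred at a point of $F\setminus\Sigma$, for a face $F$. Take this point as the origin, let $F\subset\{x_d=0\}$, and write $\bK^\pm$ for the conductivities on the two sides. Introduce coordinates $\hat\bx=(\hat\bx',\hat x_d)$ by
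\begin{equation}\label{eq:coord}
\bx=(\hat\bx',0)+\hat x_d\,\bK^\pm(\hat\bx',0)\,\mathbf{e}_d,\qquad \pm\hat x_d\ge0 .
\end{equation}
The patch is a small cube in these coordinates, or a half cube if $F\subset\partial\Omega$, and its closure meets no other face. The part of the boundary of a patch which lies inside $\Omega$ is called artificial.

On each patch let $\chi$ be a product of one-dimensional cut-off functions, equal to one near the centre and to zero near the artificial boundary. On $F$, the derivative $\partial/\partial\hat x_d$ is the conormal derivative. Hence $\chi$ is continuous and cellwise smooth, and
\begin{equation}\label{eq:conormal}
\bK\nabla\chi\cdot\bn=0\quad\text{on both sides of }F.
\end{equation}
Fix patches $Q_i$ with cut-offs $\chi_i$, and a smooth, locally finite partition of unity $\{\psi_i\}$ on $\overline\Omega\setminus\Sigma$ such that $\chi_i=1$ near $\supp\psi_i$. This choice is independent of $\bx_0$ and of the computational mesh.

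Let $G_i$ be the Green's function of $-\nabla\cdot\bK\nabla$ on $Q_i$. It vanishes on the artificial boundary and satisfies the homogeneous condition of \eqref{eq:darcy} on $\partial\Omega$; boundary patches reduce to full cubes by reflection. It is symmetric and, by (R1) in each variable, cellwise smooth in $(\bx,\by)$ for $\bx\ne\by$. On $\supp\chi_i\times\supp\chi_i$ it satisfies
\begin{equation}\label{eq:green}
|\nabla_\bx G_i(\bx,\by)|\le C_i|\bx-\by|^{1-d}.
\end{equation}
This follows by applying (R1) on balls of radius comparable to $|\bx-\by|$. For $d=3$ one uses $|G_i|\le C|\bx-\by|^{-1}$ \cite{GW}, and for $d=2$ the uniform weak-$L^2$ bound on $\nabla G_i$ \cite{DM}.

For $\bx$ near $\supp\psi_i$ define, with all derivatives taken cellwise in $\by$,
\[
k_i(\bx,\by)=2\bK\nabla\chi_i\cdot\nabla_\by G_i(\bx,\by)+G_i(\bx,\by)\,\nabla\cdot(\bK\nabla\chi_i).
\]
Let $\pi_i$ be a fixed solution of $-\nabla\cdot\bK\nabla\pi_i=f$ in $Q_i$ which satisfies the boundary condition of \eqref{eq:darcy} on $\partial Q_i\cap\partial\Omega$. To every $s\in L^2(\Omega)$ we associate the \emph{reconstructed velocity}
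\begin{equation}\label{eq:V}
\bV[s](\bx)=-\frac{\bK(\bx)}{\phi(\bx)}\sum_i\psi_i(\bx)\,\nabla_\bx\Big(\pi_i(\bx)+\int_{Q_i}k_i(\bx,\by)(s-\pi_i)(\by)\,d\by\Big).
\end{equation}
The map $\bV$ is affine. Its linear part has the kernel
\[
\bk(\bx,\by)=-\frac{\bK(\bx)}{\phi(\bx)}\sum_i\psi_i(\bx)\nabla_\bx k_i(\bx,\by).
\]

\begin{lemma}\label{lem:recon}
The kernel $\bk$ is cellwise smooth in both variables. For $\bx$ in a compact subset of $\overline\Omega\setminus\Sigma$, it vanishes for $\by$ near $\Sigma$. Suppose that $-\nabla\cdot\bK\nabla q=b\in L^2$ in $Q_i$, and that $q\in H^1(Q_i)$ satisfies the homogeneous boundary condition on $\partial Q_i\cap\partial\Omega$. Then
\begin{equation}\label{eq:rep}
q(\bx)=\int_{Q_i}k_i(\bx,\by)q(\by)\,d\by+\int_{Q_i}\chi_i(\by)G_i(\bx,\by)b(\by)\,d\by
\end{equation}
for $\bx$ near $\supp\psi_i$. In particular, $\bV[p]=\bu/\phi$.
\end{lemma}

\begin{proof}
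The function $k_i(\bx,\cdot)$ is supported in $\supp\nabla\chi_i$, which is at a positive distance from $\supp\psi_i$ and from $\Sigma$. This gives the first two claims. Next, $\chi_iq$ satisfies the homogeneous boundary conditions and, weakly,
\[
-\nabla\cdot\bK\nabla(\chi_iq)=\chi_ib-\bK\nabla\chi_i\cdot\nabla q-\nabla\cdot(q\bK\nabla\chi_i).
\]
Therefore
\[
q(\bx)=\int_{Q_i}\big(\chi_iG_ib-G_i\bK\nabla\chi_i\cdot\nabla q+q\bK\nabla\chi_i\cdot\nabla_\by G_i\big)\,d\by .
\]
Integrate the middle term by parts in each cell. By \eqref{eq:conormal} there are no face terms, and \eqref{eq:rep} follows. With $q=p-\pi_i$ and $b=0$, it shows that each bracket in \eqref{eq:V} equals $p$ when $s=p$.
\end{proof}

Let $\mathcal{O}\subset L^2(\Omega)$ be the set of those $s$ for which the trajectory of $\bV[s]$ from $\bx_0$ is regular. The \emph{regularised travel time} is
\[
\widetilde T(s)=T(\bV[s]),\qquad s\in\mathcal{O}.
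\]
Thus $\bx_0$ is regular if and only if $p\in\mathcal{O}$, and in that case $\widetilde T(p)=\mathfrak{T}$.

\subsection{The Guaranteed Bound}\label{sec:bound}
Let $\bv$ be a cellwise smooth field with a regular trajectory $\bX$. Write $T=T(\bv)$ and $\gamma=\bX([0,T])$. We attach the following quantities to this trajectory.

\emph{The adjoint trajectory.} On each interval $(t_{j-1},t_j)$ let $-\dot\bZ=[\nabla\bv(\bX)]^\top\bZ$, with $\bZ(T)=-\bn_J/(\bv\cdot\bn_J)$. The product $\bZ\cdot\bv(\bX)$ is then constant on each interval. At $t_j$ let $\bZ$ jump by the multiple of $\bn_j$ which makes
\begin{equation}\label{eq:Zv}
\bZ\cdot\bv(\bX)=-1\quad\text{on every interval.}
\end{equation}
This is the adjoint trajectory of \cite{HRZ}.

\emph{The clearance.} For a face $F$ of $P_j$, let $d_F$ be the signed distance to the hyperplane of $F$, positive in $P_j$. Let $\tau_{j,F}(t)$ be the minimum of $1$ and the distances from $t$ to those of the endpoints $t_{j-1},t_j$ at which $\bX$ lies on $F$. Put
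\[
\varrho=\min\Big\{\frac12,\ \frac12\dist(\gamma,\Sigma),\ \min_{j,F}\ \inf_{t_{j-1}<t<t_j}\frac{d_F(\bX(t))}{\tau_{j,F}(t)}\Big\}.
\]
Regularity of the trajectory gives $\varrho>0$. Let $U_j$ be the set of points of $\overline{P_j}$ within distance $\varrho$ of $\bX([t_{j-1},t_j])$. For a cellwise smooth field write $|\bw|_i=\max_j\max_{U_j}|\nabla^i\bw|$.

\emph{The stability constant.} Given a bounded function $\mathbf{b}$, consider the problem of finding a continuous $\bD$ and a function $\sigma$, equal to a constant $\sigma_j$ on $(t_{j-1},t_j)$, such that
\begin{equation}\label{eq:linode}
\dot\bD-\nabla\bv(\bX)\bD-\sigma\bv(\bX)=\mathbf{b},\qquad \bD(0)=\mathbf{0},\qquad \bn_j\cdot\bD(t_j)=0\quad(1\le j\le J).
\end{equation}
If $\Phi$ is the propagator of $\nabla\bv(\bX)$ on the $j$th interval, then
\[
\bD(t)=\Phi(t,t_{j-1})\bD(t_{j-1})+\int_{t_{j-1}}^t\Phi(t,t')\mathbf{b}(t')\,dt'+\sigma_j(t-t_{j-1})\bv(\bX(t)).
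\]
Since $\bv\cdot\bn_j>0$, the condition at $t_j$ determines $\sigma_j$. So \eqref{eq:linode} has a unique, explicit solution. Let $M$ be the norm of the solution operator from $L^\infty$ into the norm
\[
\|(\bD,\sigma)\|=\max\{\|\bD\|_\infty,\|\dot\bD\|_\infty,\|\sigma\|_\infty\};
\]
any upper bound within a fixed factor would serve. Finally, set
\[
\Lambda=|\bv|_1+\tfrac12|\bv|_2,\qquad C_\star=2M+4M^2\Lambda .
\]

For $s\in\mathcal{O}$ we form these quantities with $\bv=\bV[s]$, and define
\begin{gather}
g[s](\by)=\int_0^{\widetilde T(s)}\bZ(t)\cdot\bk(\bX(t),\by)\,dt,\label{eq:g}\\
C_\bk=\max_j\max_{\bx\in U_j}\|\bk(\bx,\cdot)\|+\max_j\max_{\bx\in U_j}\|\nabla_\bx\bk(\bx,\cdot)\|.\nonumber
\end{gather}
By Lemma \ref{lem:recon}, $g[s]$ is smooth on each closed cell. We can now state the first main result. Its hypotheses involve computed quantities only.

\begin{theorem}\label{thm:bound}
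Let $(\bu_h,s_h)$ be admissible, and suppose that
\begin{equation}\label{eq:test}
s_h\in\mathcal{O},\qquad 2M\varepsilon<\varrho,\qquad C_\star\varepsilon<1,\qquad\text{where }\ \varepsilon=C_FC_\bk\,\eta,
\end{equation}
all quantities being formed with $\bV[s_h]$. Then $\mathcal{O}$ contains every $s$ with $\|s-s_h\|\le C_F\eta$. In particular $\bx_0$ is regular, and the exact trajectory crosses the same faces as that of $\bV[s_h]$. Moreover, for every $(\bz_h,r_h)$ admissible for $g[s_h]$,
\begin{equation}\label{eq:bound}
\big|\mathfrak{T}-\widetilde T(s_h)-\mathcal{E}\big|\ \le\ B:=\eta\zeta+C_\star\|\bZ\|_{L^1}\,\varepsilon^2 .
\end{equation}
\end{theorem}

The theorem also controls the travel time $T_h=T(\bu_h/\phi)$ computed in \cite{CCH,HRZ}, whenever that is defined. The estimate $E=\widetilde T(s_h)+\mathcal{E}-T_h$ differs from the true error $\mathfrak{T}-T_h$ by at most $B$. Hence its effectivity index lies within $B/|E|$ of one.

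The proof rests on a quantitative form of the linearisation in \cite{HRZ}.

\begin{lemma}\label{lem:pert}
Let $\bv$ have a regular trajectory, and let $\bw$ be cellwise smooth with $|\bw|_0+|\bw|_1\le\varepsilon$. If $2M\varepsilon<\varrho$ and $C_\star\varepsilon<1$, then $\bv+\bw$ has a regular trajectory through the same cells and faces, and
\[
\Big|T(\bv+\bw)-T(\bv)-\int_0^T\bZ\cdot\bw(\bX)\,dt\Big|\le C_\star\|\bZ\|_{L^1}\,\varepsilon^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $\varepsilon>0$. For $\theta\in[0,1]$, rescale time on each leg of a trajectory of $\bv+\theta\bw$ so that its crossing times are again the $t_j$. This leads to the problem of finding a continuous $\bY$ and a piecewise constant $\sigma$ with
\begin{equation}\label{eq:Y}
\dot\bY=(1+\sigma)(\bv+\theta\bw)(\bY),\qquad \bY(0)=\bx_0,\qquad d_{F_j}(\bY(t_j))=0 .
\end{equation}
On the $j$th interval we use the fields of the cell $P_j$, extended smoothly to a neighbourhood of $U_j$. Put $\bD=\bY-\bX$ and $a=\|(\bD,\sigma)\|$.

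\emph{Solutions with $a<\varrho$ are regular trajectories.} The function $d_F(\bY)-d_F(\bX)$ and its time derivative are bounded by $a$. It vanishes at the endpoints at which $\bX$ lies on $F$. Hence, for every face $F$ of $P_j$,
\begin{equation}\label{eq:clear}
d_F(\bY(t))\ge(\varrho-a)\,\tau_{j,F}(t),\qquad t_{j-1}\le t\le t_j .
\end{equation}
So $\bY$ stays in $P_j$ between the crossing times, and meets the faces transversally and away from $\Sigma$. Also $1+\sigma>0$. Thus $\bY$ is a reparametrised regular trajectory, with travel time $T+\int_0^T\sigma\,dt$.

\emph{An a priori bound.} The pair $(\bD,\sigma)$ solves \eqref{eq:linode} with $\mathbf{b}=\theta\bw(\bX)+\mathbf{N}$, where
\[
\mathbf{N}=\big[\bv(\bY)-\bv(\bX)-\nabla\bv(\bX)\bD\big]+\sigma\big[\bv(\bY)-\bv(\bX)\big]+\theta\big[\bw(\bY)-\bw(\bX)+\sigma\bw(\bY)\big].
\]
Suppose that $a\le2M\varepsilon$. Since $P_j$ is convex, the segment from $\bX(t)$ to $\bY(t)$ lies in $U_j$. Therefore
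\begin{equation}\label{eq:N}
|\mathbf{N}|\le\Lambda a^2+\varepsilon a\le C_\star\varepsilon^2,\qquad\text{and so}\qquad a\le M\varepsilon(1+C_\star\varepsilon)<2M\varepsilon .
\end{equation}

\emph{Continuation.} Consider the set of $\theta\in[0,1]$ for which \eqref{eq:Y} has a solution with $a\le2M\varepsilon$. It contains $0$, and it is closed by the Arzel\`a--Ascoli theorem. It is also open. Indeed, the crossings are transversal, so the implicit function theorem continues the solution leg by leg, and the strict inequality in \eqref{eq:N} persists. Hence the set contains $\theta=1$.

\emph{The expansion.} Multiply \eqref{eq:linode} by $\bZ$ and integrate by parts on each interval. The boundary terms cancel, because $\bD(0)=\mathbf{0}$, while $\bZ(T)$ and the jumps of $\bZ$ are parallel to $\bn_j$ and $\bn_j\cdot\bD(t_j)=0$. By \eqref{eq:Zv} we are left with $\int_0^T\bZ\cdot\mathbf{b}\,dt=\int_0^T\sigma\,dt$. For $\theta=1$ this reads
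\[
T(\bv+\bw)-T(\bv)=\int_0^T\bZ\cdot\big(\bw(\bX)+\mathbf{N}\big)\,dt,
\]
and \eqref{eq:N} completes the proof.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:bound}}
\begin{proof}
Let $\|s-s_h\|\le C_F\eta$, and put
\[
\bw=\bV[s]-\bV[s_h]=\int_\Omega\bk(\cdot,\by)(s-s_h)(\by)\,d\by .
\]
The Cauchy--Schwarz inequality gives $|\bw|_0+|\bw|_1\le\varepsilon$, so $s\in\mathcal{O}$ by Lemma \ref{lem:pert}. By Proposition \ref{prop:linear} we may take $s=p$, and then $\bV[s]=\bu/\phi$ by Lemma \ref{lem:recon}. By Fubini's theorem, the linear term in Lemma \ref{lem:pert} equals $(g[s_h],p-s_h)$. By Proposition \ref{prop:linear}, this differs from $\mathcal{E}$ by at most $\eta\zeta$.
\end{proof}

We record the smoothness of the regularised functional for later use.

\begin{proposition}\label{prop:smooth}
The set $\mathcal{O}$ is open in $L^2(\Omega)$, the functional $\widetilde T$ is $C^\infty$ on it, and $\widetilde T'[s](q)=(g[s],q)$. The quantities $M$, $\Lambda$, $C_\bk$, $\|\bZ\|_{L^1}$ and $1/\varrho$ are locally bounded on $\mathcal{O}$.
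\end{proposition}

\begin{proof}
The map $\bx\mapsto\bk(\bx,\cdot)$ is smooth from $U_j$ into $L^2$, and extends smoothly across the faces. Each leg of the trajectory of $\bV[s]$ therefore solves a differential equation depending smoothly on the parameter $s\in L^2(\Omega)$. By the implicit function theorem, the crossing times and the rescaled legs are smooth functions of $s$. Inequality \eqref{eq:clear} shows that the trajectory remains regular for nearby $s$, with clearance bounded below. The sets $U_j$ then stay in a compact set disjoint from $\Sigma$, and the other bounds follow from the definitions. Lemma \ref{lem:pert} identifies the derivative.
\end{proof}

\subsection{Application to Darcy Flow}
Theorem \ref{thm:bound} can only apply to regular release points. The next result shows that almost nothing is lost. Its first part adapts an argument of Aizenman \cite{Aizenman}.

\begin{proposition}\label{prop:ae}
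For almost every $\bx_0\in\Omega$, either $\bx_0$ is regular or its trajectory remains in $\Omega$ for all time. If $f=0$ and $p$ is not constant, then almost every $\bx_0$ is regular.
\end{proposition}

\begin{proof}
By (R1), $\bu$ is cellwise smooth. Let $\mathcal{B}$ be the compact set consisting of $\Sigma$ and the points of the faces at which $\bu\cdot\bn=0$. The normal component of $\bu$ is single-valued, so a trajectory which reaches a face outside $\mathcal{B}$ crosses it. Crossing times cannot accumulate while the trajectory stays away from $\mathcal{B}$. Hence a point in a cell is regular, or its trajectory remains in $\Omega$ forever, or its trajectory comes arbitrarily close to $\mathcal{B}$ within some finite time $\tau$. We show that the last case occurs on a null set.

Where it is defined, the flow map $\bX_t$ is injective. By Liouville's formula in the cells and continuity of the flux at the faces, it multiplies the measure $\phi\,d\bx$ by $\exp\int_0^t(f/\phi)(\bX_{t'})\,dt'$. Let $\chi\ge0$ be smooth, with $\chi\ge1$ near $\mathcal{B}$. In the last case,
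\[
1\le\chi(\bx_0)+\int\big|\phi^{-1}\bu\cdot\nabla\chi\big|(\bX_t(\bx_0))\,dt,
\]
the integral being taken over the times $t\le\tau$ for which the trajectory is defined. The set of such points therefore has outer measure at most $C_\tau\int_\Omega(\chi+|\bu\cdot\nabla\chi|)$.

It remains to make this integral small. First take a cut-off $\chi_\Sigma$ which equals one within distance $\delta$ of $\Sigma$, vanishes beyond distance $2\delta$, and satisfies $|\nabla\chi_\Sigma|\le C/\delta$. Since $\Sigma$ has codimension two, $\|\nabla\chi_\Sigma\|\le C$. Since $\bu\in L^2$, the contribution of $\chi_\Sigma$ tends to zero with $\delta$.

Now fix $\delta$. On a face $F\subset\{x_d=0\}$, the points of $\mathcal{B}$ at distance at least $\delta$ from $\Sigma$ form a compact subset of $F\setminus\Sigma$. Choose a smooth $\chi'(\bx')\in[0,1]$ which equals one near this set and is compactly supported in the part of $F\setminus\Sigma$ where $|\bu\cdot\bn|<\epsilon$. Put $\chi_F=\chi'(\bx')\chi''(x_d/\delta')$, where $\chi''$ is a fixed one-dimensional cut-off. As $\delta'\to0$, the upper limit of the contribution of $\chi_F$ is at most $C\epsilon$. The function $\chi=\chi_\Sigma+\sum_F\chi_F$ proves the first claim.

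Let $f=0$, and let $E$ be the set of points whose trajectories remain in $\Omega$ forever. The map $\bX_1$ sends $E$ into itself and preserves the finite measure $\phi\,d\bx$. Hence $\int_E(p\circ\bX_1-p)\,\phi\,d\bx=0$. Along a trajectory $dp/dt=-\phi^{-1}\bK^{-1}\bu\cdot\bu$, so $\bu=\mathbf{0}$ almost everywhere on $E$. If $E$ had positive measure, then $p$ would be constant in some cell, being analytic there. By Holmgren's theorem and analyticity, it would be constant in the neighbouring cells, and hence in $\Omega$.
\end{proof}

\subsection{Implementation Details}\label{sec:impl}
Suppose that $\bK$ is cellwise constant. The proof of Lemma \ref{lem:recon} allows $G_i$ to be replaced by any symmetric fundamental solution with the correct condition on the face, since the artificial boundary plays no part in it. On an interior patch we take the free-space fundamental solution.

On a face patch, let $\bK'$, $\mathbf{c}$ and $K_{dd}$ be the tangential, mixed and normal blocks of $\bK^\pm$. In the coordinates \eqref{eq:coord}, from which we now drop the hats, the energy form becomes
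\[
\int\big(\partial_dq\,\partial_dq'+\mathbf{A}^\pm\nabla'q\cdot\nabla'q'\big),\qquad \mathbf{A}^\pm=K_{dd}\bK'-\mathbf{c}\mathbf{c}^\top .
\]
Put $\omega_\pm=(\boldsymbol\xi\cdot\mathbf{A}^\pm\boldsymbol\xi)^{1/2}$ and $R=(\omega_+-\omega_-)/(\omega_++\omega_-)$. For $y_d\ge0$, the Fourier transform of $G_i$ with respect to $\bx'-\by'$ is
\[
\frac{e^{-\omega_+|x_d-y_d|}+R\,e^{-\omega_+(x_d+y_d)}}{2\omega_+}\quad(x_d\ge0),\qquad
\frac{e^{\omega_-x_d-\omega_+y_d}}{\omega_++\omega_-}\quad(x_d\le0).
\]
The case $y_d\le0$ is symmetric. On a Dirichlet face take $R=-1$, and on a Neumann face $R=1$. If $d=2$, the inverse transform is taken modulo a constant, which does not affect $\bk$. If $d=2$, or if both media are isotropic, then $R$ is constant and $G_i$ is the elementary function given by the method of images.

The function $\pi_i$ can be taken to be a cellwise polynomial. Its Cauchy data on the face are $(p_D,0)$ on a Dirichlet face and $(0,0)$ otherwise. The resulting power series in $x_d$ terminates, because the tangential operator lowers the degree.

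Only finitely many patches meet the sets $U_j$. The work needed for \eqref{eq:bound} thus consists of the finite element solves, one trajectory with its linearisation, and integrals and maxima involving these patches.

\section{The Adjoint Problem}\label{sec:adjoint}
The derivative of the travel time found in \cite{HRZ} has the form
\[
\mathfrak{L}(\bv)=\int_0^T\bZ(t)\cdot(\bv/\phi)(\bX(t))\,dt,
\]
and the adjoint problem posed there is
\begin{equation}\label{eq:adjsing}
\mathscr{A}((\bv,q),(\bz,r))=\mathfrak{L}(\bv).
\end{equation}
In this section $\bX:[0,T]\to\overline\Omega\setminus\Sigma$ is any continuous, injective, piecewise smooth curve with nonzero one-sided velocities, which meets the faces at finitely many times. Its image is $\gamma$. The function $\bZ$ is piecewise smooth, with $\bZ\cdot\dot\bX=-1$. This covers the linearisation about $\bu$ at a regular release point. It also covers the linearisation about $\bu_h$ under the hypotheses of \cite{HRZ}, provided that the exit point is not in $\Sigma$.

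Let $\mathscr{Y}$ be the Hilbert space of pairs $(\bF,b)$ with $\bF\in H^2$ and $b\in H^1$ on each cell. For such a pair, let $(\bv,q)\in H_{0,N}(\mathrm{div})\times H^1_{0,D}$ be the solution of
\begin{equation}\label{eq:testpb}
\bK^{-1}\bv+\nabla q=\bF,\qquad \nabla\cdot\bv=b .
\end{equation}
If $(\bz,r)\in\mathbf{H}$, then $\mathscr{A}((\bv,q),(\bz,r))=(\bz,\bF)-(r,b)$. Accordingly, we say that $(\bz,r)\in\mathscr{Y}'$ solves \eqref{eq:adjsing} \emph{by transposition} if
\begin{equation}\label{eq:transp}
\langle\bz,\bF\rangle-\langle r,b\rangle=\mathfrak{L}(\bv)\qquad\forall(\bF,b)\in\mathscr{Y}.
\end{equation}

\begin{theorem}\label{thm:adjoint}
\begin{itemize}
\item[(i)] Problem \eqref{eq:adjsing} has no solution in $\mathbf{H}$, even if the test functions are restricted to $C_c^\infty(\Omega)$.
\item[(ii)] It has exactly one solution by transposition, and $\|(\bz,r)\|_{\mathscr{Y}'}\le C\|\bZ\|_{L^1}$, with $C$ depending only on the medium and on $\dist(\gamma,\Sigma)$.
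\item[(iii)] We have $r=r_\gamma+r_\circ$. Here $r_\circ\in H^1_{0,D}$ is the pressure of the well-posed problem \eqref{eq:adjg} with $g=\int_0^T\bZ\cdot\bk(\bX,\cdot)\,dt$, and
\[
r_\gamma(\by)=\sum_i\chi_i(\by)\int_0^T\Big(\frac{\psi_i\bK}{\phi}\Big)(\bX(t))\,\bZ(t)\cdot\nabla_\bx G_i(\bX(t),\by)\,dt .
\]
In each cell $\bz=\bK(\mathfrak{L}-\nabla r)$ as distributions, where $\mathfrak{L}$ is regarded as a vector measure on $\gamma$. Both $\bz$ and $r$ are cellwise smooth away from $\gamma$, and
\[
|r(\by)|\le C\begin{cases}1+|\log\dist(\by,\gamma)|,&d=2,\\ \dist(\by,\gamma)^{-1},&d=3.\end{cases}
\]
Thus $r\in L^a(\Omega)$ for all $a<\infty$ if $d=2$, and for all $a<2$ if $d=3$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) A solution would satisfy $|\mathfrak{L}(\bv)|\le C\|\bv\|$ for all divergence-free $\bv\in C_c^\infty(\Omega)$. Choose a small ball inside a cell in which $\gamma$ is a single smooth arc, given by $l_1=\dots=l_{d-1}=0$ for smooth functions $l_i$ with independent gradients. Let $\chi\ge0$ be smooth, supported in the ball, and not identically zero on $\gamma$. Let $\varphi\in C_c^\infty(\mathbb{R})$ satisfy $\varphi(0)=0$ and $\varphi'(0)=1$. Put
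\[
w_\epsilon=\epsilon\chi\,\varphi(l_1/\epsilon),\qquad
\bv_\epsilon=\nabla^\perp w_\epsilon\ \ (d=2),\qquad \bv_\epsilon=\nabla w_\epsilon\times\nabla l_2\ \ (d=3).
\]
These fields are divergence-free, uniformly bounded, and supported in a set of measure $O(\epsilon)$. So $\|\bv_\epsilon\|\to0$. On $\gamma$ we have $\nabla w_\epsilon=\chi\nabla l_1$, and hence $\bv_\epsilon=c\chi\dot\bX$, where $c$ is continuous, nowhere zero and independent of $\epsilon$. Since $\bZ\cdot\dot\bX=-1$, the number $\mathfrak{L}(\bv_\epsilon)=-\int c\chi/\phi\,dt$ is a nonzero constant. This is a contradiction.

(ii) By (R1) and the energy estimate, the solution $\bv$ of \eqref{eq:testpb} is cellwise $H^2$ near $\gamma$, and hence cellwise continuous there. Thus $|\mathfrak{L}(\bv)|\le C\|\bZ\|_{L^1}\|(\bF,b)\|_{\mathscr{Y}}$, and \eqref{eq:transp} defines a unique element of $\mathscr{Y}'$.

(iii) Take $\bF=\mathbf{0}$ and $b$ smooth on each closed cell, so that $\bv=-\bK\nabla q$. Differentiate \eqref{eq:rep}, which \eqref{eq:green} permits, multiply by $-\psi_i\bK/\phi$, and sum over $i$. Integration against $\bZ$ along the curve gives
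\[
\mathfrak{L}(\bv)=(g,q)-(r_\gamma,b).
\]
Moreover, $(g,q)=-(\bK\nabla r_\circ,\nabla q)=-(r_\circ,b)$. Hence $r=r_\gamma+r_\circ$.

For $\bF$ smooth and compactly supported in a cell, the pair $(\bv,q)=(\bK\bF,0)$ solves \eqref{eq:testpb} with $b=\nabla\cdot(\bK\bF)$. Inserting it in \eqref{eq:transp} gives the formula for $\bz$. The function $r_\circ$ is cellwise smooth and bounded by (R1) and (R2), and $r_\gamma$ is cellwise smooth away from $\gamma$. By \eqref{eq:green},
\[
|r_\gamma(\by)|\le C\int_0^T|\bX(t)-\by|^{1-d}\,dt .
\]
On each sufficiently short smooth arc we have $|\bX(t)-\by|\ge c(\dist(\by,\gamma)+|t-t_\by|)$, where $\bX(t_\by)$ is a point of the arc nearest to $\by$. The stated bounds follow.
\end{proof}

By Proposition \ref{prop:smooth}, $r_\circ$ is precisely the adjoint pressure of $\widetilde T$ when the linearisation is taken about the exact solution. So passing from $T$ to $\widetilde T$ removes the singular part of the adjoint solution and keeps the rest.

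\begin{remark}
The logarithm is really present, although the adjoint pressure appears bounded in the plots of \cite{HRZ}. Let $d=2$, and let $\bK$ and $\phi$ be constant in a cell containing $\bx_0=\bX(0)$, with free-space fundamental solution $G_0$. Near $\bx_0$, up to a bounded term,
\[
\phi\,r(\by)=\int_0^{t_*}\bK\bZ\cdot\nabla G_0(\bX(t)-\by)\,dt
\]
for a small $t_*>0$. Write $\bK\bZ=a_1\dot\bX+a_2\bK\bn_\gamma$, where $\bn_\gamma$ is normal to $\gamma$. Then $a_1=-1/(\bK^{-1}\dot\bX\cdot\dot\bX)$. The second term gives a double layer potential, which is bounded. Integrating the first term by parts, we obtain $\phi\,r(\by)=|a_1(0)|\,G_0(\bx_0-\by)+O(1)$.
\end{remark}

\section{Adaptivity and Convergence Rates}\label{sec:rates}

\subsection{The Adaptive Algorithm}\label{sec:alg}
Define the combined indicators by $\Xi_h[g](\kappa)^2=\mu_h(\kappa)^2+\nu_h[g](\kappa)^2$. We say that a set $\mathscr{M}$ of elements \emph{carries the fraction} $\theta$ of an estimator $\Upsilon$ if $\Upsilon(\mathscr{M})\ge\theta\Upsilon$. Given $\theta\in(0,1)$, perform the following steps for $\ell=0,1,\dots$.
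\begin{enumerate}
\item Compute $s_\ell$ and $\bu_\ell$ on $\mathscr{T}_\ell$, and apply the test \eqref{eq:test}.
\item If the test has succeeded at this or an earlier step, put $g_\ell=g[s_\ell]$; otherwise put $g_\ell=0$. Compute $r_\ell$ and $\bz_\ell$ with the datum $g_\ell$.
\item If the test has succeeded at this step, return $I_\ell=[\widetilde T(s_\ell)-B,\widetilde T(s_\ell)+B]$; otherwise return $I_\ell=[0,\infty]$.
\item Find a set of minimal cardinality carrying the fraction $\theta$ of $\mu_\ell$, and another carrying the fraction $\theta$ of $\Xi_\ell[g_\ell]$. Let $\mathscr{M}_\ell$ be the smaller of the two. Bisect its elements and restore conformity to obtain $\mathscr{T}_{\ell+1}$.
\end{enumerate}
The proof below shows that $g[s_\ell]$ is defined whenever step 2 needs it. Before the first success, step 1 may abandon a trajectory which lasts longer than $\ell$, crosses more than $\ell$ faces, or comes within $1/\ell$ of $\Sigma$. This keeps the step finite and does not affect the proof.

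An estimator \emph{has rate} $\alpha>0$ if, for every $N\ge\#\mathscr{T}_0$, it is at most $CN^{-\alpha}$ on some refinement of $\mathscr{T}_0$ with at most $N$ elements. By \eqref{eq:releff}, this is the rate of best approximation in the energy norm, including data oscillation. We write $N_\ell=\#\mathscr{T}_\ell$.

\begin{theorem}\label{thm:rate}
There is $\theta_\star>0$, depending only on $\mathscr{T}_0$, the boundary partition, $\bK$ and $m$, such that the following hold for $0<\theta<\theta_\star$.
\begin{itemize}
\item[(i)] We have $\mathfrak{T}\in I_\ell$ for every $\ell$. If $\bx_0$ is not regular, no $I_\ell$ is bounded.
\item[(ii)] Let $\bx_0$ be regular. Then $I_\ell$ is bounded for all large $\ell$, and $|I_\ell|\to0$ geometrically. If $\mu_h$ has rate $\alpha$ and $\nu_h[g[p]]$ has rate $\beta$, then
\[
|I_\ell|\le CN_\ell^{-\alpha-\min\{\alpha,\beta\}}\qquad\text{for all large }\ell .
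\]
\item[(iii)] If $d=2$, one can always take $\alpha=\beta=m/2$. If $d=3$, one can always take for $\alpha=\beta$ any number that is at most $m/3$ and less than the H\"older exponent $\lambda$ in (R2).
\end{itemize}
\end{theorem}

The exponent in (ii) is the optimal goal-oriented rate obtained for quadratic functionals in \cite{BIP}. Part (iii) follows from the next lemma, whose proof is the mesh-grading argument of Gaspoz and Morin \cite{GM}. The meshes in it are graded towards $\Sigma$ only, so no refinement along the trajectory is needed.

\begin{lemma}\label{lem:approx}
Let $w$ be either $p$, or the pressure of \eqref{eq:adjg} for a datum $g$ which is smooth on each closed cell. The residual estimator of $w$ has the rates stated in Theorem \ref{thm:rate}(iii).
\end{lemma}

\begin{proof}
Write $\rho(\bx)=\dist(\bx,\Sigma)$. For a small fixed $c$, the ball with centre $\bx$ and radius $c\rho(\bx)$ meets at most one face. By (R2), the oscillation of $w$ on this ball is $O(\rho^\lambda)$. Rescaling the ball and applying (R1) to $w-w(\bx)$ gives, cellwise,
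\begin{equation}\label{eq:weighted}
|\nabla^jw|\le C\rho^{\lambda-j},\qquad 1\le j\le m+1 .
\end{equation}

Fix $0<\vartheta<\lambda/m$ with $\vartheta\ne1/3$, and let $0<\delta<1$. Starting from $\mathscr{T}_0$, mark and bisect elements until every element satisfies
\begin{equation}\label{eq:grade}
\diam\kappa\le\delta\,(\max\nolimits_\kappa\rho)^{1-\vartheta}.
\end{equation}
A marked element of diameter $h$ lies within distance $(h/\delta)^{1/(1-\vartheta)}$ of $\Sigma$. Since $\max_\kappa\rho\ge ch$, it also has $h\ge c\delta^{1/\vartheta}$, so the process stops. The number of marked elements in a generation of size $h$ is at most
\[
Ch^{-d}\min\{1,(h/\delta)^{2/(1-\vartheta)}\}.
\]
Sum over the generations, and use the closure estimate (F3) below. The final mesh has $O(\delta^{-2})$ elements if $d=2$, and $O(\delta^{-\max\{3,1/\vartheta\}})$ elements if $d=3$.

Let $w_I$ be the Lagrange interpolant of $w$. On an element which does not touch $\Sigma$, shape regularity gives $\max_\kappa\rho\le C\min_\kappa\rho$. By \eqref{eq:weighted} and \eqref{eq:grade}, these elements contribute to $\enorm{w-w_I}^2$ at most
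\[
C\delta^{2m}\int_\Omega\rho^{2(\lambda-m\vartheta)-2}\le C\delta^{2m}.
\]
An element which touches $\Sigma$ has $\rho\le\diam\kappa\le\delta^{1/\vartheta}$ on it. By \eqref{eq:weighted} and (R2), it contributes at most $C\int_\kappa\rho^{2\lambda-2}$. These contributions sum to at most $C\delta^{2\lambda/\vartheta}\le C\delta^{2m}$.

The data oscillation is also $O(\delta^m)$, since all elements have diameter $O(\delta)$. By C\'ea's lemma and \eqref{eq:releff}, the estimator is $O(\delta^m)$. This gives the rate $m/2$ if $d=2$, and $\min\{m/3,m\vartheta\}$ if $d=3$.
\end{proof}

We shall use three facts from the standard theory. The estimator $\mu_h$, and the estimator $\Xi_h[g]$ for any \emph{fixed} $g\in L^2(\Omega)$, satisfy the axioms of adaptivity \cite{CKNS,CFPP}; for $\Xi_h$ one adds the inequalities for $\mu_h$ and $\nu_h$. Let $\Upsilon$ denote either of them. Then the following hold \cite{CFPP,FPZ,Stevenson}.
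\begin{itemize}
\item[(F1)] For each $\theta'>0$ there are $C$ and $q<1$ with the following property. If, in at least $n\ge0$ of the refinement steps from $\mathscr{T}_j$ to $\mathscr{T}_\ell$, the refined elements carry the fraction $\theta'$ of $\Upsilon$, then $\Upsilon_\ell\le Cq^n\Upsilon_j$.
\item[(F2)] There is $\theta_\star>0$, independent of the data, with the following property. If $\theta'<\theta_\star$ and $\Upsilon$ has rate $\alpha$, then every mesh has a set of at most $C\Upsilon^{-1/\alpha}$ elements which carries the fraction $\theta'$ of $\Upsilon$.
\item[(F3)] We have $N_\ell-N_0\le C\sum_{j<\ell}\#\mathscr{M}_j$. Any two meshes have a common refinement whose cardinality is at most the sum of their cardinalities.
\end{itemize}

In our algorithm the adjoint datum changes from step to step. The following lemma shows that small changes do not matter.

\begin{lemma}\label{lem:mark}
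Let $\theta<\theta'<1$, and suppose that $\|g_\ell-g\|=o(\mu_\ell)$ for some $g\in L^2(\Omega)$. Then, for all large $\ell$:
\begin{itemize}
\item[(a)] $\Xi_\ell[g_\ell]\le2\,\Xi_\ell[g]$;
\item[(b)] a set carrying the fraction $\theta$ of $\Xi_\ell[g_\ell]$ carries the fraction $\theta/2$ of $\Xi_\ell[g]$;
\item[(c)] a set carrying the fraction $\theta'$ of $\Xi_\ell[g]$ carries the fraction $\theta$ of $\Xi_\ell[g_\ell]$.
\end{itemize}
\end{lemma}

\begin{proof}
The discrete adjoint solution is linear in the datum. By inverse estimates and stability, every set $\mathscr{M}\subset\mathscr{T}_\ell$ satisfies
\[
\big|\Xi_\ell[g_\ell](\mathscr{M})-\Xi_\ell[g](\mathscr{M})\big|\le\nu_\ell[g_\ell-g]\le C\|g_\ell-g\|.
\]
The right-hand side is $o(\Xi_\ell[g])$, because $\mu_\ell\le\Xi_\ell[g]$. All three claims follow.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:rate}}
\begin{proof}
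Part (i) is Theorem \ref{thm:bound}, since $\mathcal{E}=0$ here, and part (iii) is Lemma \ref{lem:approx}. For (ii), suppose first that some $\mu_\ell$ vanishes. Then $s_\ell=p$ and $\eta=0$, the mesh no longer changes, and the intervals reduce to the point $\mathfrak{T}$. So assume that $\mu_\ell>0$ for all $\ell$.

\emph{Step 1: the test succeeds.} If it never did, then $g_\ell=0$ and $\Xi_\ell[g_\ell]=\mu_\ell$ throughout. By (F1) we would have $\mu_\ell\to0$, so that $s_\ell\to p\in\mathcal{O}$ and $\eta_\ell\to0$. By Proposition \ref{prop:smooth}, the test would then succeed for large $\ell$, a contradiction.

Let $\ell_0$ be the first success. For $\ell\ge\ell_0$, Galerkin orthogonality gives
\[
\enorm{s_\ell-s_{\ell_0}}\le\enorm{p-s_{\ell_0}}\le\eta_{\ell_0}.
\]
Since the spaces are nested, $s_\ell$ converges in $H^1$ to some $s_\infty$, which obeys the same bound. By Theorem \ref{thm:bound}, $s_\infty$ and all these $s_\ell$ lie in $\mathcal{O}$. Thus $g_\ell$ is defined, and $g_\ell\to g[s_\infty]$ in $L^2$ by Proposition \ref{prop:smooth}.

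\emph{Step 2: $s_\infty=p$.} Otherwise $\mu_\ell\ge c>0$ by \eqref{eq:releff}, and Lemma \ref{lem:mark} applies with $g=g[s_\infty]$. For all large $\ell$, the set $\mathscr{M}_\ell$ then carries the fraction $\theta/2$ of $\mu_\ell$ or of $\Xi_\ell[g]$. By (F1), $\mu_\ell\,\Xi_\ell[g]\to0$. This is impossible, since $\Xi_\ell[g]\ge\mu_\ell\ge c$.

\emph{Step 3: the change of the datum is negligible.} We use a compactness argument from \cite{BHP,BIP}. By Step 2, the functions $e_\ell=(p-s_\ell)/\enorm{p-s_\ell}$ lie in the closure of $\bigcup_jS_j$. For $\ell\ge j$, the function $e_\ell$ is orthogonal to $S_j$ in the energy inner product. Hence $e_\ell\rightharpoonup0$ in $H^1$, and $\|e_\ell\|\to0$ by Rellich's theorem. From now on let $g=g[p]$. By Proposition \ref{prop:smooth}, the map $s\mapsto g[s]$ is Lipschitz in $L^2$ near $p$. Therefore
\[
\|g_\ell-g\|\le C\|p-s_\ell\|=o(\enorm{p-s_\ell})=o(\mu_\ell),
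\]
and Lemma \ref{lem:mark} applies with this $g$.

\emph{Step 4: linear convergence.} Put $\Delta_\ell=\mu_\ell\,\Xi_\ell[g]$. From some index $\ell_1$ on, each $\mathscr{M}_\ell$ carries the fraction $\theta/2$ of one of the two factors. Applying (F1) to both factors gives
\begin{equation}\label{eq:lin}
\Delta_\ell\le Cq^{\ell-j}\Delta_j,\qquad \ell\ge j\ge\ell_1 .
\end{equation}
In particular, $\eta_\ell\to0$. Since $s_\ell\to p$, Proposition \ref{prop:smooth} shows that the test succeeds for all large $\ell$, with uniformly bounded constants. By Proposition \ref{prop:linear} and Lemma \ref{lem:mark}(a),
\[
|I_\ell|=2B\le C\mu_\ell\big(\nu_\ell[g_\ell]+\mu_\ell\big)\le C\Delta_\ell .
\]

\emph{Step 5: the rate.} Let $\beta'=\min\{\alpha,\beta\}$. By (F3) and the case $n=0$ of (F1), the estimator $\Xi_h[g]$ has rate $\beta'$. Choose $\theta<\theta'<\theta_\star$. For large $j$, (F2), Lemma \ref{lem:mark}(c) and the minimality of $\mathscr{M}_j$ give
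\[
\#\mathscr{M}_j\le C\mu_j^{-1/\alpha}\qquad\text{and}\qquad\#\mathscr{M}_j\le C\,\Xi_j[g]^{-1/\beta'} .
\]
Raise these inequalities to the powers $\alpha$ and $\beta'$ and multiply them. This yields $\#\mathscr{M}_j\le C\Delta_j^{-1/(\alpha+\beta')}$. By (F3) and \eqref{eq:lin},
\[
N_\ell\le C+C\sum_{\ell_1\le j<\ell}\Delta_j^{-1/(\alpha+\beta')}\le C\Delta_\ell^{-1/(\alpha+\beta')}
\]
for large $\ell$, after increasing $\ell_1$ if necessary. Together with Step 4, this proves (ii).
\end{proof}

\subsection{The Travel Time without Reconstruction}
One may ask whether the plain travel time $T(\bu_h/\phi)$ already converges at the doubled rate, which is $h^{2m}$ on quasi-uniform meshes for smooth solutions. For $m\ge2$ it does not in general.

\begin{proposition}\label{prop:raw}
Let $f=0$ and $m\ge2$. Let $\mathcal{U}$ be a ball of regular release points inside a cell, and write $\mathfrak{T}(\bx)$ for their travel times. Suppose that $|\nabla\mathfrak{T}\cdot\partial_{\mathbf{e}}^m\bu|\ge c>0$ on $\mathcal{U}$ for some direction $\mathbf{e}$.

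On quasi-uniform meshes of size $h$, let $\bu_h$ be divergence-free and piecewise of degree $m-1$. Suppose that $\bu_h$ is uniformly bounded on $\mathcal{U}$, that $\|\bu-\bu_h\|_{L^1(\mathcal{U})}=o(h^{m-1})$, and that the travel times $T_h(\bx)$ of $\bu_h/\phi$ are defined and finite almost everywhere in $\mathcal{U}$. Then, for small $h$,
\[
\|\mathfrak{T}-T_h\|_{L^1(\mathcal{U})}\ge c'h^{m+1}.
\]
\end{proposition}

\begin{proof}
The function $\mathfrak{T}$ is smooth on $\mathcal{U}$ by the implicit function theorem. After shrinking $\mathcal{U}$, we may assume that its derivatives are bounded and that $T_h\in L^1(\mathcal{U})$. Travel times decrease at unit speed along trajectories. So in each element $\kappa\subset\mathcal{U}$ we have $\bu\cdot\nabla\mathfrak{T}=\bu_h\cdot\nabla T_h=-\phi$ as distributions.

Let $\chi$ be a standard mollifier, and let $b_\kappa(\bx)=(\partial_{\mathbf{e}}^m\chi)((\bx-\bx_\kappa)/(c_0h))$ be supported in $\kappa$. Then
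\[
\int_\kappa(\mathfrak{T}-T_h)\,\bu_h\cdot\nabla b_\kappa=\int_\kappa b_\kappa\,(\bu-\bu_h)\cdot\nabla\mathfrak{T}.
\]
On the right, replace $\nabla\mathfrak{T}$ by its value at $\bx_\kappa$, at a cost of $Ch\|\bu-\bu_h\|_{L^1(\kappa)}$. The term with $\bu_h$ then vanishes, because $b_\kappa$ is orthogonal to polynomials of degree $m-1$. After $m$ integrations by parts, the term with $\bu$ has modulus at least $ch^{m+d}$. Hence
\[
Ch^{-1}\|\mathfrak{T}-T_h\|_{L^1(\kappa)}\ge ch^{m+d}-Ch\|\bu-\bu_h\|_{L^1(\kappa)} .
\]
Summing over the elements contained in $\mathcal{U}$ completes the proof.
\end{proof}

\section{Conclusions}\label{sec:conc}
On solutions of Darcy's equations, the travel time agrees with a smooth functional of the pressure in $L^2(\Omega)$. This fact answers the questions raised in \cite{HRZ} for piecewise polynomial media. The adjoint problem is ill posed in the energy space and well posed by transposition, and its singular part is a line potential. The exact travel time can be enclosed in a guaranteed interval. For almost every release point with finite travel time, an adaptive algorithm shrinks this interval at the optimal goal-oriented rate, which in the plane is always twice the best energy rate.

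Several matters remain open. The results are theoretical, and we have not measured how fine a mesh the test \eqref{eq:test} requires in practice. Its constants deteriorate for trajectories which graze a face or pass close to the skeleton, and they are not claimed to be robust with respect to the contrast in $\bK$. Our rates count elements and do not include the cost of evaluating the kernel. For variable conductivities, a fully explicit method would also need certified approximations of the local Green's functions. Finally, we have not shown that the original estimator of \cite{HRZ} is reliable, although Theorem \ref{thm:bound} allows its accuracy to be checked on any mesh that passes the test.

\end{document}
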